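\documentclass[12pt,leqno]{amsart}

\usepackage{times,fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Sol}{\mathrm{Sol}^4_1}
\newcommand{\Nil}{\mathrm{Nil}^4}

\title{Bi-Engel structures and Lyapunov forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kotschick and Vogel relating bi-Engel
structures to weakly hyperbolic flows. The two Engel structures are obtained as the null planes of
an explicit smooth quadratic form, so that nothing has to be smoothed or approximated. The argument
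applies equally to bi-contact structures and projectively Anosov flows.
\end{abstract}

\maketitle

\section{Introduction}

An Engel structure is a plane field on a four-manifold which generates the tangent bundle after two
steps of Lie brackets. By work of T.~Vogel~\cite{V}, every parallelisable four-manifold has one.
Much more special are the bi-Engel structures of D.~Kotschick and T.~Vogel~\cite{KV}. These are
pairs of Engel structures which turn in opposite directions inside a common even contact structure
without ever coinciding. They are modelled on the bi-contact structures that
Y.~Mitsumatsu~\cite{M} and Y.~Eliashberg and W.~Thurston~\cite{ET} related to projectively Anosov
flows. In this note we give a simpler proof of the main result of~\cite{KV}:

\begin{theorem}[Kotschick--Vogel]\label{t:main}
For an orientable even contact structure $\EE$ on a closed oriented four-manifold $M$, the
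characteristic foliation $\WW$ is weakly hyperbolic if and only if some bi-Engel structure
$(\DD_+,\DD_-)$ induces $\EE$.
\end{theorem}

The original proof builds the Engel planes from the invariant line fields of the flow, which are
in general only continuous. It therefore needs a lemma on the continuity of these line fields, an
adapted metric, a convolution along the flow, and a smooth approximation with control of
derivatives along orbits. The converse is proved with cross ratios, a recurrence argument and a
second convolution. Recent treatments of the three-dimensional case by S.~Hozoori~\cite{H1,H2} and
T.~Massoni~\cite{Ma1,Ma2} also start from the invariant bundles and pass to smooth plane fields by
approximation.

We replace this construction by a formula. Rescale the linearised flow on $\EE/\WW$ to an
area-preserving flow $A_t$, take any smooth metric and a large $T$, and put
\begin{equation}\label{eq:q}
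q(v)=\int_0^T\big(|A_tv|^2-|A_{-t}v|^2\big)\,dt \ .
\end{equation}
This quadratic form is smooth and increases along $A_t$, and its two null lines are
$\DD_\pm/\WW$. Conversely, the product of two suitably normalised linear forms defining
$\DD_\pm/\WW$ is, up to sign, an increasing quadratic form, from which one reads off the splitting.

The dynamical ideas behind this are classical. Increasing quadratic forms were used to characterise
hyperbolicity by J.~Lewowicz~\cite{L}, and \eqref{eq:q} is a continuous-time version of his
construction. The method was developed by M.~Wojtkowski~\cite{W}, and by V.~Araujo and
L.~Salgado~\cite{AS}, who obtain such forms for dominated splittings from adapted metrics. Closest
to our point of view are T.~Mettler and G.~Paternain~\cite[Section~3]{MP}. For thermostat flows they
use both the rescaling to determinant one and quadratic forms, and they note that their criterion
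for domination is a bi-contact condition. What we add is the use of the null lines of
\eqref{eq:q} to avoid all smoothing, and a direct proof, from the growth of $\|A_t\|$ alone, that
\eqref{eq:q} increases. The latter reproves, in our setting, a criterion of J.-C.~Yoccoz~\cite{Y};
compare~\cite{BG}. None of the results just mentioned is assumed below.

In Section~\ref{s:Engel} we translate bi-Engel structures into quadratic forms.
Section~\ref{s:hyper} obtains weak hyperbolicity from such a form, and Section~\ref{s:main}
completes the proof of Theorem~\ref{t:main}. Section~\ref{s:final} contains two examples and a
comment on other dimensions.

\section{Bi-Engel structures and quadratic forms}\label{s:Engel}

Throughout, $M$ is a closed oriented four-manifold. Distributions, metrics and forms are smooth
unless we say otherwise.

\subsection{Even contact structures}

A hyperplane field on $M$ is an even contact structure if it is locally the kernel of a one-form
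$\alpha$ with $\alpha\wedge d\alpha$ nowhere zero. We fix an orientable even contact structure
$\EE$, so that $\alpha$ can be chosen globally. The kernel of $d\alpha|_\EE$ is a line field $\WW$,
the characteristic foliation, and $d\alpha$ orients the plane bundle $V=\EE/\WW$. Hence $\WW$ is
orientable. Let $W$ be any nowhere zero vector field spanning $\WW$, and $\varphi_t$ its flow.
Since $L_W\alpha=i_Wd\alpha$ vanishes on $\EE$, the differential $D\varphi_t$ preserves $\EE$ and
acts on $V$.

Choose a metric $g$ on $V$, with norm $|\cdot|$ and area form $\omega$, and set
$$
A_t=\big(\det D\varphi_t|_V\big)^{-1/2}\,D\varphi_t|_V \ .
$$
As determinants are multiplicative, $A_t$ is a linear flow on $V$ covering $\varphi_t$. It preserves
$\omega$. By reversing time we mean replacing $W$ by $-W$, and thus $A_t$ by $A_{-t}$.

\subsection{Engel and bi-Engel structures}

A plane field $\DD$ is an Engel structure inducing $\EE$ if $[\DD,\DD]=\EE$. In this case
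$d\alpha$ vanishes on $\DD$, so $\DD$ does not project isomorphically to $V$, which means that
$\WW\subset\DD$. If $X$, $Y$ is a local frame of $\DD$, then $X$, $Y$, $[X,Y]$ is a frame of $\EE$.
Its orientation depends only on $\DD$, because a change of frame multiplies
$X\wedge Y\wedge[X,Y]$ by the square of a determinant.

\begin{definition}[\cite{KV}]
Two Engel structures $\DD_\pm$ inducing $\EE$ form a bi-Engel structure if they orient $\EE$ in
opposite ways and $\DD_+\cap\DD_-$ has rank one, that is, equals $\WW$.
\end{definition}

\subsection{Lyapunov forms}

For a linear, bilinear or quadratic form $q$ on $V$ we write $q_t=A_t^*q$ and
$\dot q=\frac{d}{dt}\big|_{t=0}\,q_t$. Then $\frac{d}{dt}q_t=A_t^*\dot q$.

\begin{definition}
A quadratic form $q$ on $V$ is a Lyapunov form if $\dot q$ is positive definite at every point.
\end{definition}

If $q$ is a Lyapunov form, then $-q$ is one for the reversed flow. Moreover, by compactness there
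is a $c>0$ with $\dot q(v)>c\,|q(v)|$ for all $v\neq0$. Therefore, for $v\neq 0$,
\begin{equation}\label{eq:mono}
q(A_tv) \ , \quad e^{-ct}q(A_tv) \quad\text{and}\quad e^{ct}q(A_tv)
\quad\text{are strictly increasing in } t \ .
\end{equation}

\begin{lemma}\label{l:indef}
A Lyapunov form takes both signs on every fibre of $V$.
\end{lemma}

\begin{proof}
Suppose that $q\geq0$ on $V_p$. By \eqref{eq:mono}, on this fibre $q_1$ is positive definite and
$q_t\geq e^{c(t-1)}q_1$ for $t\geq1$. So the determinant of $q_t$ with respect to $\omega$ is
unbounded at $p$. This is absurd: since $A_t$ preserves $\omega$, it equals the determinant of $q$
at $\varphi_t(p)$, and $M$ is compact. Reversing time excludes $q\leq0$.
\end{proof}

\begin{proposition}\label{p:dict}
The even contact structure $\EE$ is induced by a bi-Engel structure if and only if $V$ has a
Lyapunov form. The null lines of any Lyapunov form are $\DD_\pm/\WW$ for such a structure.
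\end{proposition}

\begin{proof}
Consider any two plane fields $\DD_\pm\subset\EE$ with intersection $\WW$. Choose local sections
$X$ of $\DD_+$ and $Y$ of $\DD_-$ whose images in $V$ satisfy $\omega(X,Y)=1$, and let $x$, $y$ be
the dual linear forms on $V$. The product $xy$ does not depend on this choice, so it is a global
quadratic form. Put
$$
a=x([W,Y]) \ , \qquad b=y([W,X]) \ .
$$
Then $\DD_\pm$ are Engel structures inducing $\EE$ exactly when $a$ and $b$ have no zeros. The
induced orientations are those of $(W,X,bY)$ and $(W,Y,aX)$. Thus $(\DD_+,\DD_-)$ is a bi-Engel
structure if and only if $ab>0$.

Now $\dot x$ differs from $L_Wx$ by a multiple of $x$, and $(L_Wx)(Y)=-a$; similarly for $y$. As
$x\wedge y=\omega$ is invariant under $A_t$, there is a function $\lambda$ with
$\dot x=\lambda x-ay$ and $\dot y=-bx-\lambda y$. Hence
\begin{equation}\label{eq:xy}
\dot x\,y+x\,\dot y=-bx^2-ay^2 \ .
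\end{equation}
For a bi-Engel structure this is definite, so on each component of $M$ one of $\pm xy$ is a
Lyapunov form.

Conversely, let $q$ be a Lyapunov form. By Lemma~\ref{l:indef} it has two distinct null lines at
each point, and locally these form smooth line fields. Taking them as $\DD_\pm/\WW$, we have
$q=f\,xy$ with $f\neq 0$. Interchanging the two lines replaces $(X,Y)$ by $(Y,-X)$, and $f$ by
$-f$. The requirement $f>0$ therefore labels them globally. By \eqref{eq:xy},
$$
0<\dot q(X)=-fb \qquad\text{and}\qquad 0<\dot q(Y)=-fa \ ,
$$
and so $ab>0$.
\end{proof}

\section{Weakly hyperbolic flows}\label{s:hyper}

\begin{definition}[\cite{KV}]\label{d:hyper}
The foliation $\WW$ is weakly hyperbolic if, for some continuous metric on $V$ and some $K,c>0$,
every fibre $V_p$ is the direct sum of two lines $\EE_\pm(p)$ such that
\begin{equation}\label{eq:hyper}
\frac{|D\varphi_t(v_+)|}{|v_+|}\geq Ke^{ct}\,\frac{|D\varphi_t(v_-)|}{|v_-|}
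\qquad\text{for } t>0 \text{ and } 0\neq v_\pm\in\EE_\pm(p) \ .
\end{equation}
\end{definition}

A change of metric only affects $K$, so we use $g$. We may also replace $D\varphi_t$ by $A_t$,
since this multiplies both sides of \eqref{eq:hyper} by the same number. The definition does not
ask the splitting to be invariant or continuous. We shall not assume these properties, but the
splitting we construct has both.

\begin{lemma}\label{l:split}
If $V$ has a Lyapunov form $q$, then $\WW$ is weakly hyperbolic, with the continuous invariant
splitting
$$
\EE_\pm=\{v\in V \mid \pm q(A_tv)\geq0 \text{ for all } t\in\R\} \ .
$$
\end{lemma}

\begin{proof}
The sets $\EE_\pm$ are closed, and invariant under $A_t$ and under scalars. The unit vectors
$v\in V_p$ with $q(A_tv)\leq0$ form a compact set, which is non-empty by Lemma~\ref{l:indef} and
shrinks as $t$ grows. Hence $\EE_-(p)$ contains a line, and reversing time, so does $\EE_+(p)$.

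By strict monotonicity, $\pm q>0$ on the non-zero vectors of $\EE_\pm$. Compactness then gives a
$\delta>0$ with $\delta|v|^2\leq|q(v)|\leq\delta^{-1}|v|^2$ on $\EE_+\cup\EE_-$. Together with
\eqref{eq:mono} this yields
$$
|A_tv_+|\geq\delta e^{ct/2}|v_+| \qquad\text{and}\qquad |A_tv_-|\leq\delta^{-1}e^{-ct/2}|v_-|
$$
for $t\geq0$ and $v_\pm\in\EE_\pm$, which implies \eqref{eq:hyper}.

For $v,w\in\EE_-(p)$ we get $\omega(v,w)=\omega(A_tv,A_tw)\to0$ as $t\to\infty$. So $\EE_-(p)$ is a
single line, and reversing time, so is $\EE_+(p)$. The two lines differ because $q$ has opposite
signs on them. They depend continuously on $p$ because their graphs in the compact bundle
$\mathbb{P}(V)$ are closed.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

To show that \eqref{eq:q} is a Lyapunov form, we need every vector to be expanded either in the
future or in the past. This follows from the growth of
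$$
N(t)=\min_{p\in M}\big\|A_t|_{V_p}\big\| \ .
$$
Note that $N(-t)=N(t)$, since an area-preserving linear map between Euclidean planes has the same
norm as its inverse.

\begin{lemma}\label{l:expand}
If $N(t)/t\to\infty$ as $t\to\infty$, then for all large $T$ and all $v\in V$
$$
\max\big\{|A_Tv|,|A_{-T}v|\big\}\geq2|v| \ .
$$
\end{lemma}

\begin{proof}
Choose $B>0$ with $|\dot g(v,w)|\leq B|v||w|$ on $V$. Then $|A_tv|\leq e^{B|t|}|v|$. The function
$F(t)=N(t)/(2+Bt)$ tends to infinity, and we claim that for $t\geq0$
\begin{equation}\label{eq:claim}
|A_sv|\geq|v| \ \text{ for all } s\in[0,t] \qquad\Longrightarrow\qquad |A_tv|\geq F(t)\,|v| \ .
\end{equation}
We may assume that $v$ is part of an orthonormal basis $v$, $w$ of its fibre. Write
$A_sw=z(s)A_sv+u_s$ with $u_s\perp A_sv$. Then $z(0)=0$, and $|u_s||A_sv|=1$ because area is
preserved. Differentiating the identity $g_s\big(v,w-z(s)v\big)=0$ gives
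$$
z'(s)\,|A_sv|^2=\dot g(A_sv,u_s) \ .
$$
The right-hand side has absolute value at most $B$, and $|A_sv|\geq1$. So $|z(t)|\leq Bt$, and
$|u_t|\leq1\leq|A_tv|$. Thus $N(t)\leq|A_tv|+|A_tw|\leq(2+Bt)|A_tv|$, which proves
\eqref{eq:claim}.

Now choose $L>0$ with $F>1$ on $(L,\infty)$, and let $T$ be so large that $F\geq2e^{BL}$ on
$[T,\infty)$. Given $v\neq0$, put $r(t)=|A_tv|$. Reversing time if necessary, we may assume that
$$
\min_{[-T,0]}r\ \leq\ m:=\min_{[0,T]}r \ .
$$
Let $s$ be the largest time in $[-T,0]$ with $r(s)\leq m$. As $r(0)\geq m$, we have $r(s)=m$ and
$r\geq m$ on $[s,T]$. Applying \eqref{eq:claim} to $A_sv$, we find
$$
r(t)\geq F(t-s)\,m \qquad\text{for } s\leq t\leq T \ .
$$
At a time $t\in[0,T]$ with $r(t)=m$ this forces $t-s\leq L$. Hence $|s|\leq L$, and so
$r(0)\leq e^{BL}m$. At $t=T$ it gives $r(T)\geq2e^{BL}m\geq2r(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
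Suppose that $\WW$ is weakly hyperbolic. On each fibre, $A_t$ stretches lengths by factors between
$\|A_t\|^{-1}$ and $\|A_t\|$, so \eqref{eq:hyper} implies $N(t)^2\geq Ke^{ct}$. Take $T$ as in
Lemma~\ref{l:expand}, and define $q$ by \eqref{eq:q}. Then
$$
q(A_sv)=\int_s^{s+T}|A_tv|^2\,dt-\int_{s-T}^{s}|A_tv|^2\,dt \ ,
$$
and therefore
\begin{equation}\label{eq:qdot}
\dot q(v)=|A_Tv|^2+|A_{-T}v|^2-2|v|^2\geq2|v|^2 \ .
\end{equation}
So $q$ is a Lyapunov form, and by Proposition~\ref{p:dict} its null lines define a bi-Engel
structure inducing $\EE$.

Conversely, a bi-Engel structure inducing $\EE$ provides a Lyapunov form by
Proposition~\ref{p:dict}, and then $\WW$ is weakly hyperbolic by Lemma~\ref{l:split}.
\end{proof}

Since $W$ was arbitrary, the proof also shows that weak hyperbolicity does not depend on the choice
of $W$.

\begin{remark}
If the splitting is assumed to be continuous and invariant, as is customary for projectively Anosov
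flows, then Lemma~\ref{l:expand} is not needed. Take a continuous metric with area form $\omega$ in
which $\EE_+\perp\EE_-$. Unit vectors $v_\pm\in\EE_\pm$ satisfy $|A_Tv_+||A_Tv_-|=1$, so
\eqref{eq:hyper} and invariance give $|A_{\pm T}v_\pm|^2\geq Ke^{cT}$. Hence
$|A_Tv|^2+|A_{-T}v|^2\geq Ke^{cT}|v|^2$ for all $v$. The same holds for $g$ with another $K$, and
\eqref{eq:qdot} follows for large $T$.
\end{remark}

\section{Examples and remarks}\label{s:final}

The two geometries below are discussed in~\cite[Section~5]{KV}. In both, $M$ is a compact quotient
of a Lie group, with a frame $W$, $X$, $Y$, $Z$ coming from left-invariant vector fields. Here $Z$
is central, $[X,Y]=Z$, and $\EE$ is spanned by $W$, $X$ and $Y$. We take $X$, $Y$ to be orthonormal
in $V$, with dual forms $x$, $y$.

\subsection{The geometry $\Sol$}

In this case $[W,X]=-X$ and $[W,Y]=Y$, so that $A_tX=e^tX$ and $A_tY=e^{-t}Y$.
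Formula~\eqref{eq:q} gives $q=(\cosh2T-1)(x^2-y^2)$, and we recover the known bi-Engel structure
spanned by $W$ and $X\pm Y$.

This example also shows why we did not take the splitting in Definition~\ref{d:hyper} to be
invariant. For an arbitrary function $f\colon M\to[-1,1]$, the lines $\EE_+=\R(X+fY)$ and
$\EE_-=\R Y$ satisfy \eqref{eq:hyper} with $K=1/\sqrt2$ and $c=2$. The lemma on invariance and
continuity in~\cite[Section~3]{KV} should thus be read as saying that the splitting \emph{can be
chosen} with these properties. In that form it follows from Section~\ref{s:main} and
Lemma~\ref{l:split}.

\subsection{The geometry $\Nil$}

Our proof shows that $\EE$ is induced by a bi-Engel structure as soon as $N(t)$ grows faster than
linearly. Linear growth is not enough. For $\Nil$ one has $[W,X]=Y$ and $[W,Y]=0$, so that
$A_tX=X-tY$ and $A_tY=Y$, and $N(t)/t\to1$. As this growth is not exponential, $\WW$ is not weakly
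hyperbolic. Thus no bi-Engel structure induces $\EE$, although $W$ and $X$ span an Engel structure
which does.

\subsection{Other dimensions}

From the definition of $A_t$ onwards, and apart from the inclusion $\WW\subset\DD$, we used only
that $\EE$ is an orientable rank three distribution on a closed manifold, preserved by the flow of
a nowhere zero section $W$. In particular, $\EE$ may be the tangent bundle of a closed oriented
three-manifold. The argument then proves the theorem of~\cite{M,ET} that a smooth non-singular flow
is projectively Anosov if and only if it is tangent to a transverse pair of contact structures of
opposite signs. Neither contact structure is required to be coorientable, and \eqref{eq:q} gives a
formula for the pair.

\end{document}
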